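\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,margin=2.7truecm]{geometry}
\usepackage[T1]{fontenc}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\tr}{tr}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\C{\mathcal{C}}
\def\loc{{\rm loc}}
\def\out{{\rm out}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{\bf Remark}
\newtheorem{exam}[theo]{\bf Example}

\title[Ionization with strictly correlated electrons]{The ionization conjecture in Density Functional Theory with strictly correlated electrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study density functionals
$$F(\rho)=T(\rho)+\C(\rho)-U(\rho)$$
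whose electronic repulsion $\C$ is the multi-marginal optimal transport cost, either with a fixed number of electrons or in its Grand Canonical form. Bouchitt\'e, Buttazzo, Champion and De Pascale asked whether, in the Grand Canonical model, a nucleus binds only a finite amount of charge.

We prove the ionization conjecture for these functionals. If $T$ is the Thomas-Fermi, the Thomas-Fermi-von Weizs\"acker or the Kohn-Sham kinetic energy, then $M$ nuclei of total charge $Z$ bind at most $Z+CM$ electrons, with $C$ independent of the charges and of the positions. The ionization energy of a neutral atom is uniformly bounded, and so are the charges of the fragments of a neutral molecule in the dissociation limit.

For kinetic energies of pure von Weizs\"acker type an atom binds at most $2Z+1$ electrons. For the von Weizs\"acker energy itself the conjecture fails.
\end{abstract}

\maketitle

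\textbf{Keywords:} Density functional theory, ionization conjecture, strictly correlated electrons, multi-marginal optimal transport, dissociation limit

\textbf{2020 Mathematics Subject Classification:} 81V55, 49Q22, 35Q40, 31B15

\section{Introduction}

How many electrons a given set of nuclei can bind is one of the basic questions of quantum chemistry. The \emph{ionization conjecture} states that $M$ nuclei of total charge $Z$ bind at most $Z+CM$ electrons, with a universal constant $C$. We prove it in the \emph{Strictly Correlated Electrons} (SCE) formulation of Density Functional Theory. The energy of a density $\rho$ on $\R^3$ is
$$F(\rho)=T(\rho)+\C(\rho)-U(\rho),$$
and its three terms are the following.

\medskip\noindent
$\bullet$\ The \emph{kinetic energy} $T$ is the Thomas-Fermi energy $\int\rho^{5/3}$, its sum with a multiple of the von Weizs\"acker energy $\int|\nabla\sqrt\rho|^2$, or the Kohn-Sham energy
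$$T_{KS}(\rho)=\inf\big\{\tr(-\Delta\Gamma)\ :\ 0\le\Gamma\le q,\ \rho_\Gamma=\rho\big\}.$$
Here $\Gamma$ is an operator on $L^2(\R^3)$ with density $\rho_\Gamma$, and $q$ is the number of spin states. Positive multiples of these functionals are allowed.

\medskip\noindent
$\bullet$\ The \emph{correlation term} $\C$ is the least expected Coulomb energy of a random configuration of point electrons with density $\rho$. With exactly $N$ electrons this is the SCE functional \cite{SGS,BDG,CFK}. With a free number of electrons it is the Grand Canonical functional \cite{LLS,DLN}. Combined with $T_{KS}$, it gives the Kohn-Sham SCE model of \cite{MG}.

\medskip\noindent
$\bullet$\ The \emph{potential term} is
$$U(\rho)=\int V\rho\,dx,\qquad V(x)=\sum_{k=1}^M\frac{Z_k}{|x-X_k|},\qquad Z=\sum_{k=1}^MZ_k,$$
with arbitrary positions $X_k$ and real charges $Z_k>0$.

\medskip
Bouchitt\'e, Buttazzo, Champion and De Pascale \cite{BBCD} showed that, when the kinetic term is multiplied by a parameter $\varepsilon\to0$, a molecule dissociates into independent atoms which share the available electrons. They decided whether such an atom binds a finite or an infinite charge when the repulsion is $\frac34\int\rho^{4/3}$ or the direct energy $D(\rho)=\frac12\iint\rho(x)\rho(y)|x-y|^{-1}dx\,dy$. The Grand Canonical case was left open in the last remark of \cite[Section 4]{BBCD}. We answer that question for all the kinetic energies it concerns. Our main goal, however, is the much finer estimate
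$$\int\rho\,dx\le Z+CM$$
for every minimizer of $F$. We know of no earlier bound on the excess charge for these functionals.

For the many-body Schr\"odinger operator, Lieb \cite{Lieb} proved that fewer than $2Z+M$ electrons are bound, and asymptotic neutrality was obtained in \cite{LSST,FS}. The bound $Z+CM$ for strict binding was established in the recent preprint \cite{OAI}. Among approximate theories, the conjecture is known for the Thomas-Fermi \cite{LS} and Thomas-Fermi-von Weizs\"acker \cite{BL85} models, for reduced and full Hartree-Fock atoms \cite{Sol91,Sol03}, for M\"uller atoms \cite{FNV2}, and for the Thomas-Fermi-Dirac-von Weizs\"acker model (see \cite{FNV1} for atoms and \cite{CW,Wu} for molecules).

None of these results implies ours. The Kohn-Sham SCE energy lies below the Schr\"odinger energy, and it overbinds: numerically, it binds two electrons down to $Z\approx0.73$, instead of $0.91$ \cite{MUMG}. Moreover, in the approximate theories above the electrons move in the mean field $V-\rho*|x|^{-1}$, up to an explicit exchange term. Here the mean field is replaced by a Kantorovich potential, which depends on $\rho$ nonlocally and implicitly. The Lieb-Oxford inequality compares $\C$ with $D$ only up to an error of order $Z^{5/3}$, whereas the outermost electrons have energies of order one.

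We work instead with the electrostatic potentials of the \emph{individual configurations} of an optimal plan. All of them lie below a single dual potential, and at each electron the potential of the other charges lies above it. This gives a short proof of a universal upper bound of Sommerfeld type. The main difficulty is the matching lower bound. For this we show, through a discrete version of the Maria-Frostman maximum principle, that the configurations cannot deviate much from their average. A blow-up then leads to a differential inequality of Thomas-Fermi type. The general plan of proving screening estimates at the Sommerfeld scale $|x|^{-4}$ is due to Solovej \cite{Sol91,Sol03}. The weights used in Theorem \ref{th:W} and Lemma \ref{l:outer} come from the multiplier method of Benguria and Lieb, see \cite{Lieb}.

The paper is organized in the following way.
\begin{itemize}
\item[-] Section \ref{s:hyp} contains the assumptions and the optimality conditions.
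\item[-] Section \ref{s:main} states the ionization theorem and its consequence for dissociation.
\item[-] Section \ref{s:atom} treats one nucleus, including the kinetic energies of von Weizs\"acker type.
\item[-] Section \ref{s:ex} discusses two examples.
\item[-] Section \ref{s:proof} proves the ionization theorem. It does not use Sections \ref{s:atom} and \ref{s:ex}.
\end{itemize}

\section{Assumptions and properties of the energy terms}\label{s:hyp}

We write $L^1_+$ for the nonnegative integrable functions on $\R^3$ and $p_\sigma=\sigma*|x|^{-1}$ for the potential of a measure $\sigma$. Thus $V=p_\nu$ with $\nu=\sum_kZ_k\delta_{X_k}$. Balls are open. By H\"older's inequality, for every ball $B$ of radius $s$,
\begin{equation}\label{holder}
\|p_{\rho1_B}\|_\infty\le Cs^{1/5}\|\rho\|_{L^{5/3}(B)},\qquad\text{hence}\qquad U(\rho)\le CZ\Big(\int\rho^{5/3}\Big)^{1/2}\Big(\int\rho\Big)^{1/6}.
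\end{equation}

\subsection{Hypotheses on the kinetic energy}
We assume that $T:L^1_+\to[0,+\infty]$ has the following properties, for some $\kappa,K>0$.
\begin{itemize}
\item[(T0)] \emph{Convexity and lower semicontinuity.} $T$ is convex, $T(0)=0$, and $T$ is lower semicontinuous along sequences which are bounded in $L^1$ and converge weakly in $L^{5/3}$.
\item[(T1)] \emph{Exclusion principle.} $T(\rho)\ge\kappa\int\rho^{5/3}$.
\item[(T2)] \emph{Localization.} For every Lipschitz function $\theta:\R^3\to[0,\pi/2]$,
$$T(\rho\cos^2\theta)+T(\rho\sin^2\theta)\le T(\rho)+K\int|\nabla\theta|^2\rho.$$
\item[(T3)] \emph{Insertion.} If $\sqrt\sigma$ is Lipschitz with compact support and $\rho\sigma=0$ a.e., then
$$T(\rho+\sigma)\le T(\rho)+K\mathcal T(\sigma),\qquad\mathcal T(\sigma):=\|\sigma\|_\infty^{2/3}\int\sigma+\int|\nabla\sqrt\sigma|^2.$$
\end{itemize}
Unless otherwise stated, $C$ and $c$ denote positive constants which depend only on $\kappa$ and $K$.

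\subsection{Validity of the hypotheses}
For the Thomas-Fermi and Thomas-Fermi-von Weizs\"acker energies, (T0) is classical and (T1)--(T3) follow by direct computation.

For $T_{KS}$, convexity is clear. Lower semicontinuity holds because a bound on $\tr((1-\Delta)\Gamma_n)$ makes $\rho_{\Gamma_n}$ converge in $L^1_\loc$ to the density of the weak limit of $\Gamma_n$. Property (T1) is the Lieb-Thirring inequality \cite{LT}, and (T2) is the IMS formula for $\cos\theta\,\Gamma\cos\theta$ and $\sin\theta\,\Gamma\sin\theta$. For (T3), take $k^3=6\pi^2\|\sigma\|_\infty$ and
$$\Gamma_\sigma=\|\sigma\|_\infty^{-1}\sqrt\sigma\;1(-\Delta\le k^2)\sqrt\sigma .$$
Then $0\le\Gamma_\sigma\le1$, its density is $\sigma$, and its kinetic energy is $\frac35k^2\int\sigma+\int|\nabla\sqrt\sigma|^2$. If $\Gamma$ is admissible for $\rho$, then $\Gamma$ and $\Gamma_\sigma$ have orthogonal ranges, so $\Gamma+\Gamma_\sigma$ is admissible for $\rho+\sigma$.

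\subsection{The correlation term}
A \emph{configuration} $\omega$ is a finite family of points, which we identify with the sum of the corresponding Dirac masses. We denote by $|\omega|$ its cardinality and by $I(\omega)=\sum_{\{x,y\}\subset\omega}|x-y|^{-1}$ its Coulomb energy. A \emph{plan} is a probability $\P$ on configurations. Its density $\rho_\P$ is defined by $\int f\rho_\P=\E\sum_{x\in\omega}f(x)$. For $N\in\N\cup\{\infty\}$ we set
$$\C_N(\rho)=\inf\big\{\E\,I(\omega)\ :\ \rho_\P=\rho,\ |\omega|\le N\ \text{a.s.}\big\},\qquad F_N=T+\C_N-U.$$
Then $\C_\infty$ is the Grand Canonical functional. For finite $N$, $\C_N$ is the SCE functional on densities of mass $N$, and on smaller masses it is the relaxation studied in \cite{BBCD21}.

By \cite[Section 2]{DLN}, applied with cost $+\infty$ on configurations of more than $N$ points, $\C_N$ is convex and lower semicontinuous for the vague convergence, and the infimum is attained when it is finite. Deleting points at random shows that $\C_N$ is nondecreasing in $\rho$. Finally, $\C_N(\rho)=0$ if $\int\rho\le1$.

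\subsection{Optimality conditions}\label{ss:opt}
Let $\mu\ge0$, let $\rho$ minimize $F_N(\rho)+\mu\int\rho$ on $L^1_+$, and let $\P$ be an optimal plan for $\C_N(\rho)$.

\begin{lemm}\label{l:dual}
There exist a function $\Phi\le V$ with $V-\Phi$ bounded, a set $\mathcal L\subset\R^3$ of full measure, and bounded numbers $\lambda_\omega\ge\mu$, with $\lambda_\omega=\mu$ if $|\omega|<N$, such that the following holds.
\begin{itemize}
\item[(i)] The density $\rho$ minimizes $\sigma\mapsto T(\sigma)-\int\Phi\sigma$ on $L^1_+$.
\item[(ii)] Set $h_\omega=V-p_\omega-\lambda_\omega$, and $h_\omega^\circ(x)=V(x)-p_{\omega\setminus\{x\}}(x)-\lambda_\omega$ for $x\in\omega$. Then $\P$-a.e.\ $\omega$ is contained in $\mathcal L$ and satisfies
\begin{equation}\label{sandwich}
h_\omega\le\Phi\quad\text{on }\mathcal L,\qquad\Phi\le h_\omega^\circ\quad\text{on }\omega .
\end{equation}
\end{itemize}
This only requires that $T$ be convex, that $T(0)=0$, and that $U$ be finite where $T$ is.
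\end{lemm}

\begin{proof}
Let $J(\sigma)=T(\sigma)-\int(V-\mu)\sigma$. For $f\in L^1$, let $v(f)$ be the infimum of $J(\sigma)+\E_{\mathbb Q}I$ over $\sigma\in L^1_+$ and over plans $\mathbb Q$ with at most $N$ points and with $\rho_{\mathbb Q}\in L^1$, subject to $\sigma\le\rho_{\mathbb Q}+f$. The function $v$ is convex and nonincreasing. Since $\C_N$ is monotone, $v(0)=J(\rho)+\E I$. If $\|f\|_1\le1$, the choice $\sigma=0$, $\rho_{\mathbb Q}=|f|$ gives $v(f)\le0$. Hence $v$ is continuous at $0$ and has a subgradient $-\phi$ there, with $0\le\phi\in L^\infty$. Taking $f=\sigma-\rho_{\mathbb Q}$ we get
$$J(\sigma)+\int\phi\sigma+\E_{\mathbb Q}\,e(\omega)\ge v(0),\qquad e(\omega):=I(\omega)-\sum_{x\in\omega}\phi(x),$$
with equality at $(\rho,\P)$. So (i) holds with $\Phi=V-\mu-\phi$, and $\P$ minimizes $\E_{\mathbb Q}\,e$.

Let $\mathcal L$ be the set of Lebesgue points of $\phi$ other than the nuclei. Let $\omega'\subset\mathcal L$ have at most $N$ points. Spreading these points independently over small balls gives $e(\omega')\ge\E\,e$. Since $\rho\in L^1$, almost every $\omega$ lies in $\mathcal L$, and therefore minimizes $e$ among such configurations.

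Removing a point $x$ from $\omega$ gives $\phi(x)\ge p_{\omega\setminus\{x\}}(x)$. If $|\omega|<N$, adding a point $y\in\mathcal L$ gives $\phi(y)\le p_\omega(y)$, and \eqref{sandwich} follows. If $|\omega|=N$, we define
$$\lambda_\omega=\mu+\min_{x\in\omega}\big(\phi(x)-p_{\omega\setminus\{x\}}(x)\big).$$
The second inequality in \eqref{sandwich} then holds by definition. The first one follows by moving to $y$ a point which attains the minimum.
\end{proof}

From now on we discard the null set of configurations for which (ii) fails.

\begin{lemm}\label{l:test}
Let $\theta$ and $\sigma$ be as in {\rm(T2)} and {\rm(T3)}, with $\theta=\pi/2$ on $\spt\sigma$, and let $\chi=\sin\theta$. Then
\begin{equation}\label{test}
\kappa\int(\chi^2\rho)^{5/3}+\int\Phi\sigma-K\mathcal T(\sigma)\le\int\chi^2\Phi\rho+K\int|\nabla\theta|^2\rho .
\end{equation}
Moreover, for every bounded Lipschitz function $f\ge0$,
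\begin{equation}\label{agmon}
0\le\E\sum_{x\in\omega}f(x)^2h_\omega^\circ(x)+K\int|\nabla f|^2\rho .
\end{equation}
\end{lemm}

\begin{proof}
For \eqref{test}, compare $\rho$ with $\rho\cos^2\theta+\sigma$ in Lemma \ref{l:dual}(i), and use (T3), (T2) and (T1). For \eqref{agmon}, take $\sigma=0$ and $\theta=sf$, divide by $s^2$, let $s\to0$, and use \eqref{sandwich}.
\end{proof}

We fix the probability density $\eta(x)=c(1-|x|^2)_+^2$ and set $\eta_s=s^{-3}\eta(\cdot/s)$ and $k_s=p_{\eta_s}$. By Newton's theorem, $k_s$ is nonincreasing in $s$, it equals $1/|x|$ for $|x|\ge s$, and $k_s\le\min\{1/|x|,C/s\}$. Also $1/|x|-k_s(x)\ge c/s$ for $|x|\le s/2$. With $V_s(x)=\int_{B(x,s)}|x-z|^{-1}d\nu(z)$, this gives the mean value inequalities
\begin{align}
h_\omega&\le h_\omega*\eta_s+V_s&&\text{on }\R^3,\label{mv0}\\
h_\omega^\circ(x)&\le h_\omega*\eta_s(x)+V_s(x)+\frac Cs-\frac cs\,\omega\big(B(x,s/2)\big)&&\text{for }x\in\omega.\label{mv}
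\end{align}

\section{Statement of the ionization result}\label{s:main}

\begin{theo}\label{th:main}
Assume {\rm(T0)--(T3)}. There is a constant $C_*$, depending only on $\kappa$ and $K$, such that the following holds for every number $M$ of nuclei, all positions $X_k$ and all charges $Z_k>0$.
\begin{itemize}
\item[(i)] For every $N\in\N\cup\{\infty\}$ the functional $F_N$ has a minimizer in $L^1_+$, and every minimizer satisfies
$$\min\{N,Z\}\le\int\rho\,dx\le Z+C_*M.$$
\item[(ii)] The $N$-electron problem $\min\{F_N(\rho):\int\rho\,dx=N\}$ has a solution if $N<Z+1$, and has none if $N>Z+C_*M$.
\end{itemize}
\end{theo}

\begin{rema}
The three kinetic energies of the Introduction are homogeneous of degree two under dilations. Replacing $T$ by $\varepsilon T$ therefore amounts to a dilation of the nuclear positions, and the theorem holds with the same $C_*$ for every $\varepsilon>0$. A coupling constant $b$ in front of $\C_N$ replaces $Z$ by $Z/b$. The constant $C_*$ is obtained by compactness and is not explicit. We use the convexity of $T$, so the Kohn-Sham energy is the one with fractional occupation numbers.
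\end{rema}

For one nucleus of charge $Z$ we set
$$g(Z,\alpha)=\inf\Big\{T(\rho)+\C_\infty(\rho)-Z\int\frac{\rho}{|x|}\,dx\ :\ \int\rho\,dx\le\alpha\Big\}.$$
This function is convex and nonincreasing in $\alpha$. By Theorem \ref{th:main} it is constant for $\alpha\ge Z+C_*$, which settles the question of \cite{BBCD} for the Thomas-Fermi energy.

For kinetic energies of integral type, \cite[Theorem 3.1]{BBCD} shows that, as $\varepsilon\to0$, the electrons of a neutral molecule are distributed among the nuclei according to the problem
\begin{equation}\label{limpb}
\min\Big\{\sum_{k=1}^Mg(Z_k,\alpha_k)\ :\ \alpha_k\ge0,\ \sum_{k=1}^M\alpha_k\le\sum_{k=1}^MZ_k\Big\}.
\end{equation}
The next result says that all the fragments are almost neutral.

\begin{theo}\label{th:diss}
Assume {\rm(T0)--(T3)}. Every solution of \eqref{limpb} satisfies $|\alpha_k-Z_k|\le C$ for all $k$, with $C$ independent of $M$ and of the charges. Moreover, the ionization energy of a neutral atom satisfies $g(Z,Z-1)-g(Z,Z)\le C$ for all $Z\ge1$.
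\end{theo}

\section{The case of one nucleus}\label{s:atom}

In this section $M=1$ and $X_1=0$.

\subsection{Kinetic energies with the exclusion principle}
We first relate the charge of an ion to its chemical potential. The proof uses the screening estimates of Section \ref{s:proof}, where the length $\ell(x)$ equals $\min\{1,\max\{|x|,Z^{-1/3}\}\}$ for a single nucleus.

\begin{theo}\label{th:mu}
Assume {\rm(T0)--(T3)}. Let $\mu\ge0$, let $\rho$ minimize $F_\infty+\mu\int\rho$, and let $m=\int\rho$. Then
$$c\min\{\mu^{3/4},Z\}-C\le Z-m\le C(1+\mu)^{3/4}.$$
\end{theo}

\begin{proof}
Here $\lambda_\omega=\mu$ for all $\omega$. We have $h_\omega(x)\le C_1|x|^{-4}$ for $|x|\le1$, with $C_1\ge1$. This follows from Lemma \ref{l:upper} if $|x|\ge Z^{-1/3}$, and from $h_\omega\le Z/|x|$ otherwise. Let $H(R)$ be the mean of $V-p_\rho=\E h_\omega+\mu$ on the sphere $|x|=R$. By Newton's theorem,
$$Z-m\le RH(R)\le Z-m+\int_{|x|>R}\rho .$$
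The choice $R=(1+\mu)^{-1/4}$ gives the upper bound.

For the lower bound, let $r=\max\{(C_1/\mu)^{1/4},Z^{-1/3}\}$. Since $m\le Z+C$ by \eqref{mass}, we may assume that $r$ is smaller than any given constant. The function $h_\omega+\mu$ is subharmonic away from the origin, vanishes at infinity, and is at most $2\mu$ on $|x|=r$. Hence $h_\omega\le-\mu+2\mu r/|x|$ for $|x|\ge r$. By \eqref{mv} with $s=r$, and since $\mu\ge r^{-4}$,
$$h_\omega^\circ(x)\le-\tfrac34\mu+C/r\le-\mu/2\qquad\text{for }x\in\omega,\ |x|\ge8r.$$
We apply \eqref{agmon} with a cut-off between the radii $8r$ and $16r$. By Lemma \ref{l:upper} this annulus carries a mass at most $Cr^{-3}$, so
$$\int_{|x|>16r}\rho\le C\mu^{-1}r^{-5}\le Cr^{-1}.$$
Finally we average the inequality of Proposition \ref{p:lower}, with $G$ the set of all configurations, on the sphere of radius $R=16r\le\ell_0/2$. Together with Lemma \ref{l:outer} this gives
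$$\tfrac12\epsilon_0R^{-3}\le RH(R)+C\le Z-m+Cr^{-1}+C.$$
Hence $Z-m\ge cr^{-3}-C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:diss}]
By (T0), (T1) and \eqref{holder}, the infimum $g(Z,\alpha)$ is attained and
\begin{equation}\label{gbound}
-CZ^2\alpha^{1/3}\le g(Z,\alpha)\le0 .
\end{equation}
Suppose that $\alpha$ minimizes $g(Z,\alpha)+\mu\alpha$. Then any minimizer $\rho$ for $g(Z,\alpha)$ minimizes $F_\infty+\mu\int\rho$, and it has mass exactly $\alpha$ if $\mu>0$.

By convexity, a solution of \eqref{limpb} has a Lagrange multiplier $\mu\ge0$ such that each $\alpha_k$ minimizes $g(Z_k,\alpha)+\mu\alpha$. If $\mu=0$, Theorem \ref{th:main} gives $\alpha_k\ge Z_k$ for all $k$, so $\alpha_k=Z_k$. If $\mu>0$, the constraint is saturated, so $\alpha_j\ge Z_j$ for some $j$. Theorem \ref{th:mu} gives $\min\{\mu^{3/4},Z_j\}\le C$. If $Z_j\le C$, the inequality $g(Z_j,\alpha_j)+\mu\alpha_j\le0$ and \eqref{gbound} give $\mu\le CZ_j^{4/3}\le C$. Thus $\mu\le C$ in all cases, and Theorem \ref{th:mu} yields $|\alpha_k-Z_k|\le C$ for every $k$.

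For the last assertion, by \eqref{gbound} we may assume that $Z$ is large. Let $-\mu$ be a subgradient of $g(Z,\cdot)$ at $Z-1$, so that $g(Z,Z-1)-g(Z,Z)\le\mu$. If $\mu>0$, Theorem \ref{th:mu} with $m=Z-1$ gives $\mu\le C$.
\end{proof}

\subsection{Kinetic energies of von Weizs\"acker type}
The question of \cite{BBCD} also concerns the functionals
$$W_\beta(\rho)=\int\rho^{(5-4\beta)/3}|\nabla\rho|^\beta dx=\gamma^\beta\int|\nabla\rho^{1/\gamma}|^\beta dx,\qquad\gamma=\frac{3\beta}{5-\beta},\quad\beta\in[5/4,2],$$
for which (T1) fails. They are convex and lower semicontinuous. By \cite[Lemmas 2.1 and 2.2]{BBCD}, $W_\beta$ controls an $L^p$ norm of $\rho$ with $p>2$, and $U(\rho)\le CZ\,W_\beta(\rho)^{1/2}(\int\rho)^{(\beta+1)/6}$.

\begin{theo}\label{th:W}
Let $T$ be a positive multiple of $W_\beta$. For every $N\in\N\cup\{\infty\}$ the functional $F_N$ has a minimizer in $L^1_+$, and every minimizer satisfies $\int\rho\le2Z+1$. In particular $g(Z,\alpha)$ is constant for $\alpha\ge2Z+1$.
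\end{theo}

\begin{proof}
Let $\rho=u^\gamma$ be a minimizer, of mass $m$. For $s>0$ let $f=r/(1+sr)$ with $r=|x|$, so that $f'=f^2/r^2$. By Hardy's inequality $\nabla(fu)\in L^\beta$. Comparing $\rho$ with $(1-tf)^\gamma\rho$ in Lemma \ref{l:dual}(i) and letting $t\to0^+$, we obtain, for some $a>0$,
$$a\int f\Phi\rho\ge\int|\nabla u|^{\beta-2}\nabla u\cdot\nabla(fu)\ge A-A^{1-1/\beta}B^{1/\beta},$$
where $A=\int f|\nabla u|^\beta$ and $B=\int f^{1-\beta}(f')^\beta u^\beta$. The field $\xi=f^\beta r^{1-2\beta}x$ satisfies
$$\operatorname{div}\xi=\beta f^{\beta+1}r^{-2\beta}+(4-2\beta)f^\beta r^{1-2\beta}\ge(4-\beta)f^{1-\beta}(f')^\beta .$$
An integration by parts and H\"older's inequality give $(4-\beta)B\le\beta A^{1/\beta}B^{1-1/\beta}$. Since $\beta\le2$, we get $B\le A$, and so $\int f\Phi\rho\ge0$. By \eqref{sandwich},
$$\E\sum_{\{x,y\}\subset\omega}\frac{f(x)+f(y)}{|x-y|}\le Z\int\frac{f\rho}{|x|}\le Zm .$$
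Letting $s\to0$ and using the triangle inequality and Jensen's inequality, we find $m(m-1)/2\le Zm$. This is the mass bound. Existence follows from it as in Step 2 of Subsection \ref{ss:end}, with the two bounds recalled above in place of (T1) and \eqref{holder}.
\end{proof}

\section{Two examples}\label{s:ex}

\begin{exam}
Consider a neutral diatomic molecule with $Z_2=2Z_1$ and the Thomas-Fermi kinetic energy. With the local repulsion $\frac34\int\rho^{4/3}$, the electrons split in the dissociation limit proportionally to $Z_k^3$ \cite[Example 5.1]{BBCD}. The lighter nucleus then keeps only $Z_1/3$ electrons. With the repulsion $\C_\infty$, Theorem \ref{th:diss} shows that it keeps at least $Z_1-C$ of them.
\end{exam}

\begin{exam}
Hypothesis (T1) cannot be dropped from Theorem \ref{th:main}. The argument is that of \cite{BL83} for bosonic atoms. Let $M=1$ and $T(\rho)=\int|\nabla\sqrt\rho|^2$. Write a minimizer of $F_\infty$ as $Z^4\sigma_Z(Zx)$, with $Z\ge1$. By Theorem \ref{th:W}, $\int\sigma_Z\le3$, so that $\int\sigma_Z^{4/3}\le CT(\sigma_Z)^{1/2}$ by Sobolev's inequality. The bounds $D(\rho)-C\int\rho^{4/3}\le\C_\infty(\rho)\le D(\rho)$, see \cite{LLS}, give
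$$\mathcal H(\sigma_Z)\le\inf\mathcal H+CZ^{-2/3}\int\sigma_Z^{4/3},\qquad\mathcal H(\sigma):=T(\sigma)+D(\sigma)-\int\frac\sigma{|x|}.$$
Hence $(\sigma_Z)$ is a minimizing family for the Hartree functional $\mathcal H$ as $Z\to\infty$. It converges weakly to the unique minimizer of $\mathcal H$, whose mass $t_c$ is larger than $1$ \cite{BL83}; numerically $t_c\approx1.21$. The bound charge is therefore at least $(t_c-o(1))Z$.
\end{exam}

\section{Proof of Theorem \ref{th:main}}\label{s:proof}

We keep the notation of Subsection \ref{ss:opt}, with any $N\le\infty$ and $\mu\ge0$. Let $d(x)=\min_k|x-X_k|$ and
$$\ell(x)=\sup\big\{s\in\,]0,1]\ :\ \nu(B(x,s))\le s^{-3}\big\}.$$
The function $\ell$ is $1$-Lipschitz, it is bounded below by $\min\{1,Z^{-1/3}\}$, and it equals $1$ where $d\ge1$. Moreover
\begin{equation}\label{ell}
\nu\big(B(x,\ell(x))\big)\le\ell(x)^{-3},\qquad\nu\big(\overline B(x,\ell(x))\big)\ge\ell(x)^{-3}\quad\text{if }\ell(x)<1 .
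\end{equation}
We set $V_\loc(y)=V_{\ell(y)/4}(y)$. On $B(x,\ell(x)/2)$ this potential only involves nuclei in $B(x,\ell(x))$. So \eqref{ell} and Minkowski's inequality give
\begin{equation}\label{Vloc}
\int_{B(x,\ell(x)/2)}V_\loc^{5/2}\le C\ell(x)^{-7}.
\end{equation}

\subsection{Local upper bounds}

\begin{lemm}\label{l:upper}
We have $h_\omega\le C\ell^{-4}+V_\loc$ on $\R^3$ for all $\omega$. For every ball $B=B(x,\ell(x)/2)$,
$$\int_B\rho^{5/3}\le C\ell(x)^{-7},\qquad\E\,\omega(B)^2\le C\ell(x)^{-6}.$$
\end{lemm}

\begin{proof}
Let
$$S=1+\sup_x\ \ell(x)^4\big(\Phi*\eta_{\ell(x)/100}(x)\big)_+ .$$
This number is finite, because $\Phi\le V$ and $\ell$ is bounded below. By \eqref{sandwich} and \eqref{mv0},
\begin{equation}\label{hS}
h_\omega\le S\ell^{-4}+V_\loc .
\end{equation}
Fix $x$, and let $r=\ell(x)$, $B_1=B(x,r/100)$, $B_2=B(x,r/50)$ and $n=\omega(B_2)$. For $y\in\omega\cap B_2$ we use \eqref{mv} with $s=r/8$. Since $B_2\subset B(y,s/2)$, \eqref{hS} and \eqref{Vloc} give
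$$h_\omega^\circ(y)\le CSr^{-4}+V_\loc(y)-c\,n/r .$$

Let $\zeta$ be a cut-off equal to $1$ on $B_1$ and to $0$ outside $B_2$, with $|\nabla\zeta|\le100/r$. Take $\theta=\frac\pi2\zeta^2$. Then $\chi=\sin\theta\ge\zeta^2$, so $|\nabla\theta|^2\le C\chi r^{-2}$. By \eqref{sandwich}, the right-hand side of \eqref{test} is at most
$$\int\chi^2V_\loc\,\rho+\E\sum_{y\in\omega\cap B_2}\Big(CSr^{-4}\chi^2+Cr^{-2}\chi-\frac{cn}r\chi^2\Big)(y).$$
By Young's inequality, each term of the sum is at most $CS^2r^{-7}/n-\frac{cn}{2r}\chi^2(y)$. By \eqref{Vloc}, the integral is at most $\frac\kappa2\int(\chi^2\rho)^{5/3}+Cr^{-7}$. Hence, for $\sigma$ supported in $\overline B_1$,
\begin{equation}\label{local}
\frac\kappa2\int_{B_1}\rho^{5/3}+\frac c{2r}\,\E\,\omega(B_1)^2+\int\Phi\sigma-K\mathcal T(\sigma)\le CS^2r^{-7}.
\end{equation}

We choose $\sigma=ar^{-3}\eta_{r/100}(\cdot-x)$ with $a>0$. Since $r\le1$, $\mathcal T(\sigma)\le C(a^{5/3}+a)r^{-7}$. Multiplying \eqref{local} by $r^7$ and taking the supremum over $x$, we obtain
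$$a(S-1)\le C(a^{5/3}+a+S^2).$$
With $a=c_0S^{3/2}$ and $c_0$ small, this gives $S^{5/2}\le CS^2$, that is $S\le C$. The lemma now follows from \eqref{hS}, from \eqref{local} with $\sigma=0$, and from a covering of $B$ by a bounded number of balls.
\end{proof}

\subsection{The outer electrons}
For $\ell_0\in\,]0,1[$ we consider the compact set $\Sigma=\{\ell\le\ell_0\}$ and the outer charge $n_\out=\int_{\R^3\setminus\Sigma}\rho$.

\begin{lemm}\label{l:outer}
We have $n_\out\le C\ell_0^{-6}M$.
\end{lemm}

\begin{proof}
The set $\{d\le4\}\setminus\Sigma$ is covered by $C\ell_0^{-3}M$ balls of radius $\ell_0/2$ with centers in it. By Lemma \ref{l:upper}, each of them carries a mass at most $C\ell_0^{-3}$. In the same way $\int_{3<d<4}\rho\le CM$. It remains to show that $\int_{d\ge4}\rho\le CM$.

Let $\psi$ be the equilibrium potential of $\{d\le1\}$. It is harmonic in $\{d>1\}$, where
$$1/d\le\psi\le\min\Big\{1,\sum_k|x-X_k|^{-1}\Big\},$$
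and $|\nabla\psi|\le C\psi/d$ in $\{d\ge2\}$. In $\{d>1\}$ the function $h_\omega$ is subharmonic, it is bounded above by a constant $C_0$ by Lemma \ref{l:upper}, and its limit at infinity is nonpositive. Hence $h_\omega\le C_0\psi$ there. By \eqref{mv}, also $h_\omega^\circ(x)\le C\psi(x)$ when $x\in\omega$ and $d(x)\ge3$.

\emph{Step 1.} Fix $L\ge1$. We call $x\in\omega$ \emph{attached} if $d(x)\ge3$ and $h_\omega^\circ(x)\ge-L\psi(x)$. We claim that every $\omega$ has at most $CM$ attached points. In this step the constants depend on $L$.

Let $\tilde h$ be obtained from $h_\omega$ by replacing $|\cdot-z|^{-1}$ with $k_{d(z)/100}(\cdot-z)$, for every $z\in\omega$ with $d(z)\ge2$. As above, $\tilde h$ is subharmonic in $\{d>1\}$ and $\tilde h\le C_0\psi$ there.

Let $x$ be attached and $r=d(x)$. Inequality \eqref{mv} with $s=r/4$ gives
$$\omega\big(B(x,r/8)\big)\le Cr\psi(x),\qquad(C_0\psi-h_\omega)*\eta_{r/4}(x)\le C\psi(x).$$
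For $y\in B(x,r/100)$ we have $\eta_{r/50}(\cdot-y)\le C\eta_{r/4}(\cdot-x)$. Since $C_0\psi-h_\omega\ge0$, it follows that $h_\omega*\eta_{r/50}(y)\ge-C\psi(x)$. The difference $\tilde h(y)-h_\omega*\eta_{r/50}(y)$ only involves points of $\omega$ in $B(x,r/8)$, and each contributes at least $-C/r$. By Harnack's inequality for $\psi$, there is thus a constant $L'$ such that $\tilde h+L'\psi>0$ on $B(x,r/100)$.

The function $u=(\tilde h+L'\psi)_+$ is subharmonic in $\{d>1\}$ and coincides with $\tilde h+L'\psi$ on these balls. Therefore, in $\{d>1\}$,
$$0\le u\le C\psi,\qquad\Delta u\ge4\pi\sum_{x\text{ attached}}\eta_{d(x)/100}(\cdot-x).$$
We test this inequality with $\zeta\zeta_R$. Here $\zeta\ge0$ is smooth, equals $0$ on $\{d\le3/2\}$ and $1$ on $\{d\ge5/2\}$, and satisfies $|\Delta\zeta|\le C$, while $\zeta_R$ is a standard cut-off at a large radius $R$. Both $\int\psi|\Delta\zeta|$ and $\int\psi|\Delta\zeta_R|$ are at most $CM$, which proves the claim.

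\emph{Step 2.} For $s>0$ let $f=\min\{1,(d-3)_+\}\,(\psi+s)^{-1/2}$. Then $f^2\psi\le1$ and
$$|\nabla f|^2\le C1_{\{3<d<4\}}+C_1f^2\psi,$$
with $C_1$ universal. We choose $L=KC_1+1$. At points $x\in\omega$ with $d(x)\ge3$, the quantity $h_\omega^\circ+KC_1\psi$ is at most $-\psi$ if $x$ is not attached, and at most $C\psi$ otherwise. So \eqref{agmon} and Step 1 give $\int f^2\psi\rho\le CM$. We conclude by letting $s\to0$.
\end{proof}

\subsection{Two maximum principles}

\begin{lemm}\label{l:min}
Let $u=a+p_{\sigma_1}-p_{\sigma_2}$, where $a\in\R$ and $\sigma_1,\sigma_2$ are finite nonnegative measures. Assume that $p_{\sigma_2}$ is continuous, that $\sigma_2$ is carried by a compact set $A$, and that $u\ge0$ on $A$. If $a\ge0$, or if $\sigma_1(\R^3)<\sigma_2(\R^3)$, then $u\ge0$ on $\R^3$.
\end{lemm}

\begin{proof}
The function $u$ is lower semicontinuous, superharmonic outside $A$, and its lower limit at infinity is at least $a$. Hence $u\ge\min\{a,0\}$. If $a<0$ this means $p_{\sigma_1}\ge p_{\sigma_2}$, and averaging over large spheres gives $\sigma_1(\R^3)\ge\sigma_2(\R^3)$.
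\end{proof}

The second principle says that, for small point charges, a lower bound on the potential felt by the charges extends to the smoothed potential around them. We use three classical facts.
\begin{itemize}
\item[-] A sequence of subharmonic functions on a connected open set, locally bounded above, either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_\loc$ to a subharmonic function \cite[Theorem 4.1.9]{Hor}.
\item[-] A subharmonic function $u$ on $\R^3$ which is bounded above equals $\sup u-p_\sigma$, with $4\pi\sigma=\Delta u$ \cite[Chapter I]{Lan}.
\item[-] If $\sigma\ge0$ and $p_\sigma\le a$ on $\spt\sigma$, where $a\ge0$, then $p_\sigma\le a$ everywhere. This is the Maria-Frostman principle \cite[Theorem 1.10]{Lan}.
\end{itemize}

\begin{lemm}\label{l:frostman}
For every $\tau>0$ there is $R\ge2$ with the following property. Let $\omega$ be a finite set containing $0$, let $0<m\le1/R$, and let $u=H-m\,p_\omega$ with $H$ harmonic in $B(0,R)$. Assume that
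$$u\le1\quad\text{in }B(0,R),\qquad H(x)-m\,p_{\omega\setminus\{x\}}(x)\ge-\tau\quad\text{for }x\in\omega\cap B(0,R).$$
Then $u*\eta_{1/2}\ge-2\tau$ on $\overline B(0,1)$.
\end{lemm}

\begin{proof}
Otherwise there are counterexamples $u_n,\omega_n,m_n$ with $R=n$. The functions $u_n$ are subharmonic, and
$$u_n*\eta_s(x)\ge-\tau-Cm_n/s\qquad\text{for }x\in\omega_n,\ |x|+s<n .$$
Since $0\in\omega_n$, a subsequence converges in $L^1_\loc(\R^3)$ to a subharmonic function $u\le1$. Write $u=\sup u-p_\sigma$, where $\sigma$ is the vague limit of $m_n\omega_n$. Every $x\in\spt\sigma\cup\{0\}$ is a limit of points of $\omega_n$. Hence $u*\eta_s(x)\ge-\tau$ for all $s$, and so $u(x)\ge-\tau$. In particular $\sup u+\tau\ge0$, and $p_\sigma\le\sup u+\tau$ on $\spt\sigma$. By the Maria-Frostman principle, $u\ge-\tau$ everywhere. Since $u_n*\eta_{1/2}\to u*\eta_{1/2}$ locally uniformly, this is a contradiction.
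\end{proof}

We apply this to the optimal plan. Let $G$ be a set of configurations with $\P(G)\ge1/2$. We denote by $\E'$ the expectation for $\P$ conditioned on $G$, and by $\rho'\le2\rho$ the corresponding density. We set
$$\bar\lambda=\E'\lambda_\omega,\qquad\bar h=\E'h_\omega=V-p_{\rho'}-\bar\lambda,\qquad\hat h_\omega=V-\sum_{z\in\omega\cap\Sigma}k_{\ell(z)^2}(\cdot-z)-\lambda_\omega .$$
Thus $\hat h_\omega\ge h_\omega$ is obtained by smearing the electrons in $\Sigma$ and deleting the others. In differences of these potentials it is understood that $V$ cancels. By \eqref{sandwich}, $\bar h\le\Phi$ on $\mathcal L$, and therefore
\begin{equation}\label{above}
h_\omega^\circ\ge\bar h\quad\text{on }\omega .
\end{equation}

\begin{lemm}\label{l:near}
For every $\tau>0$ the following holds if $\ell_0$ is small enough, depending only on $\tau,\kappa,K$. Let $\Lambda\ge0$ be superharmonic on $\R^3$, with $\bar h+\Lambda\ge0$. Then, for every $\omega$ and every $x\in\omega\cap\Sigma$,
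$$\hat h_\omega-\bar h\ge-\tau(\ell^{-4}+\Lambda)\qquad\text{on }\overline B(x,\ell(x)^2).$$
\end{lemm}

\begin{proof}
Let $r=\ell(x)$, $t=r^2$, $B=B(x,r/10)$ and $a=r^{-4}+\inf_B\Lambda$. For $y,y'\in B$,
$$-\bar h*\eta_{r/10}(y)\le\Lambda*\eta_{r/10}(y)\le C\,\Lambda*\eta_{r/2}(y')\le C\Lambda(y').$$
By Lemma \ref{l:upper} and \eqref{Vloc}, $h_\omega*\eta_{r/10}(y)\le Cr^{-4}$. The function $h_\omega-\bar h$ is the sum of $p_{\rho'}$ and of a subharmonic function. So, by \eqref{holder} and Lemma \ref{l:upper}, it exceeds its convolution with $\eta_{r/10}$ by at most $Cr^{-4}$ on $B$. Altogether $h_\omega-\bar h\le C_2a$ on $B$, for some $C_2\ge1$.

Let $R$ be given by Lemma \ref{l:frostman} for $\tau'=\tau/(32C_2)$, and assume $R\ell_0\le1/10$. Let $Q$ be the potential of the restriction of $\rho'$ to $B(x,Rt)$. By \eqref{holder} and Lemma \ref{l:upper},
$$0\le Q\le C(Rr)^{1/5}r^{-4}\le\tau'a$$
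if $\ell_0$ is small. The function
$$u(y)=\frac{(h_\omega-\bar h-Q)(x+ty)}{C_2a}$$
has the form required in Lemma \ref{l:frostman}, with $m=1/(C_2at)\le r^2\le1/R$. It is at most $1$ in $B(0,R)$, and the condition at the charges follows from \eqref{above}. The lemma gives, on $\overline B(x,t)$,
$$p_{\rho'}-Q-p_\omega*\eta_{t/2}+\bar\lambda-\lambda_\omega\ge-\tau a/16 .$$
For $y\in\overline B(x,t)$ and $|z-y|<t/2$ we have $\ell(z)^2\ge t/2$. Hence $k_{\ell(z)^2}(y-z)\le k_{t/2}(y-z)$ for all $z$, and the left-hand side above is at most $\hat h_\omega-\bar h$. Finally $a\le16(\ell^{-4}+\Lambda)$ on $B$.
\end{proof}

\subsection{The lower bound on the screened potential}
The next statement is the core of the proof. We write $\rho'_\out=\rho'1_{\R^3\setminus\Sigma}$.

\begin{prop}\label{p:lower}
There exist $\epsilon_0,\delta,\ell_0\in\,]0,1/4]$, depending only on $\kappa$ and $K$, with the following property. Assume that $\P(G)\ge1-\delta$ and that every $\omega\in G$ satisfies
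\begin{equation}\label{good}
\lambda_\omega=\mu\qquad\text{or}\qquad\omega(\Sigma)>\delta Z+(1-\delta)N+4n_\out .
\end{equation}
Then
\begin{equation}\label{lower}
V-p_{\rho'}+\delta^{-1}p_{\rho'_\out}\ge\epsilon_0\big(\ell^{-4}-\ell_0^{-4}\big)_+\qquad\text{on }\R^3 .
\end{equation}
\end{prop}

\begin{proof}
The number $\epsilon_0$ is fixed in Step 4, and the constants $C$ below depend neither on $\epsilon_0$ nor on $\delta$. For each $\delta\le1/4$ we choose $\ell_0\le\delta$ so that Lemma \ref{l:near} holds with $\tau=\epsilon_0\delta$. We suppose that \eqref{lower} fails along a sequence $\delta=\delta_j\to0$. All the data, including the nuclei and $T$, may depend on $j$. We omit this index in the first two steps.

\emph{Step 1: a contact point.} By Lemma \ref{l:min}, inequality \eqref{lower} fails at some point of $\Sigma$. This means that
$$b:=\max_\Sigma\big(\epsilon_0\ell^{-4}-\bar h-\delta^{-1}p_{\rho'_\out}\big)>\bar\lambda+\epsilon_0\ell_0^{-4}.$$
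The maximum is attained, because $p_{\rho'}$ and $p_{\rho'_\out}$ are continuous. We set
$$\Lambda=b+\delta^{-1}p_{\rho'_\out},\qquad w=\bar h+\Lambda .$$
Then $w\ge\epsilon_0\ell^{-4}$ on $\Sigma$, with equality at some $x_0\in\Sigma$. Lemma \ref{l:min}, applied to $w-\epsilon_0\ell_0^{-4}$, extends the inequality to the whole space. Thus
\begin{equation}\label{contact}
w\ge\epsilon_0\ell^{-4}\ \text{ on }\R^3,\qquad w(x_0)=\epsilon_0\ell(x_0)^{-4},\qquad-\Delta w\ge4\pi(\nu-2\rho).
\end{equation}

\emph{Step 2: the fluctuations are small.} Let $A=C\ell^{-4}+V_\loc$ be the upper bound of Lemma \ref{l:upper}, with $C\ge1$. We claim that
\begin{equation}\label{fluct}
\E\,(h_\omega-w)_+\le C\delta^{1/5}A .
\end{equation}
For $\omega\in G$ consider
$$u=\hat h_\omega-(1-\delta)\bar h+2\delta\Lambda=(\hat h_\omega-\bar h)+\delta(w+\Lambda).$$
By Lemma \ref{l:near} and \eqref{contact}, $u\ge0$ on the balls $\overline B(z,\ell(z)^2)$, $z\in\omega\cap\Sigma$. Moreover $u=a+p_{\sigma_1}-p_{\sigma_2}$, with
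\begin{gather*}
a=-\lambda_\omega+(1-\delta)\bar\lambda+2\delta b,\qquad\sigma_1=\delta\nu+(1-\delta)\rho'+2\rho'_\out,\\
\sigma_2=\sum_{z\in\omega\cap\Sigma}\eta_{\ell(z)^2}(\cdot-z).
\end{gather*}
In the first case of \eqref{good} we have $a\ge0$, since $b\ge\bar\lambda\ge\mu$. In the second case $\sigma_1(\R^3)<\sigma_2(\R^3)$. So $u\ge0$ everywhere by Lemma \ref{l:min}, and therefore
$$(\bar h-h_\omega)_+\le\delta(w+\Lambda)+(\hat h_\omega-h_\omega).$$

We now take expectations. The deleted electrons contribute $p_{\rho'_\out}\le\delta\Lambda$ to $\E'(\hat h_\omega-h_\omega)$. A smeared electron $z$ contributes at $y$ only if $|y-z|<\ell(z)^2\le\delta\ell(z)$, hence only if $|y-z|<2\delta\ell(y)$. By \eqref{holder} and Lemma \ref{l:upper}, the smeared electrons contribute at most $C\delta^{1/5}\ell^{-4}$. Since $h_\omega-\bar h$ has mean zero for $\E'$, and $w\le A+\Lambda$, we obtain
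$$\E'(h_\omega-\bar h)_+=\E'(\bar h-h_\omega)_+\le C\delta^{1/5}(A+\Lambda).$$
On the other hand, $h_\omega\le A$ and $w\ge0$ give
$$(h_\omega-w)_+\le\min\big\{A,(h_\omega-\bar h-\Lambda)_+\big\}\le\frac A{A+\Lambda}\,(h_\omega-\bar h)_+ .$$
Hence $\E'(h_\omega-w)_+\le C\delta^{1/5}A$. The configurations outside $G$ contribute at most $\delta A$ to the left-hand side of \eqref{fluct}, and the claim is proved.

\emph{Step 3: blow-up.} Let $r_j=\ell(x_0)\le\delta_j$. We move $x_0$ to the origin, and we measure lengths in units of $r_j$, charges in units of $r_j^{-3}$ and potentials in units of $r_j^{-4}$. For instance
$$\ell_j(y)=r_j^{-1}\ell(x_0+r_jy),\quad\rho_j(y)=r_j^6\rho(x_0+r_jy),\quad w_j(y)=r_j^4w(x_0+r_jy).$$
We define $\nu_j$, $\omega_j$ and $h_{\omega,j}$ accordingly; each point of $\omega_j$ has mass $r_j^3$. The bounds \eqref{ell}, \eqref{Vloc}, \eqref{contact}, \eqref{fluct} and those of Lemma \ref{l:upper} keep their form.

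Along a subsequence, $\ell_j$ converges locally uniformly to a $1$-Lipschitz function $\ell_*$ with $\ell_*(0)=1$. Let $\Omega$ be the largest ball centered at $0$, of radius at most $2$, on which $\ell_*>0$. It contains $B(0,1)$. We may assume that $\nu_j\to\nu_*$ vaguely in $\Omega$ and that $\rho_j\rightharpoonup\rho_*$ in $L^{5/3}_\loc(\Omega)$.

On any ball $B\Subset\Omega$ centered at $0$, the potentials $p_{\rho_j1_B}$ converge uniformly. The functions $w_j+2p_{\rho_j1_B}$ are nonnegative and superharmonic in $B$, and bounded at $0$. So we may also assume that $w_j\to w_*$ in $L^1_\loc(\Omega)$. The limit is locally the sum of a superharmonic and a continuous function, so it belongs to $L^{5/2}_\loc(\Omega)$, and
\begin{equation}\label{limit}
w_*\ge\epsilon_0\ell_*^{-4}\ \text{ a.e.},\qquad w_*(0)\le\epsilon_0,\qquad-\Delta w_*\ge4\pi(\nu_*-2\rho_*)\quad\text{in }\Omega .
\end{equation}

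We claim that $\kappa\rho_*^{2/3}\le w_*$ a.e.\ in $\Omega$. Let $\theta$ be as in (T2), with compact support in $\Omega$, and let $\chi=\sin\theta$. Let $E\subset\Omega$ be a compact neighborhood of $\spt\theta$, and let $s>0$ be small. We use \eqref{test} with $\sigma=0$, then \eqref{sandwich}, and then \eqref{mv} at the radius $sr_j$. In the new units the gradient term in \eqref{test} is $O(r_j^2)$, and the term $C/s$ in \eqref{mv} becomes $Cr_j^3/s$. The nuclear term in \eqref{mv} has norm $O(s^{1/5})$ in $L^{5/2}(\spt\theta)$, uniformly in $j$. Hence
$$\kappa\int(\chi^2\rho_j)^{5/3}\le\int\chi^2(w_j*\eta_s)\rho_j+Cs^{-3}\,\E\big[\omega_j(E)\,e_j\big]+O(s^{1/5})+o(1)$$
as $j\to\infty$, where $e_j=\int_E(h_{\omega,j}-w_j)_+$. By Lemma \ref{l:upper}, the random variables $e_j$ are uniformly bounded and $\E\,\omega_j(E)^2$ is bounded. By \eqref{fluct}, $\E\,e_j\to0$. So the second term on the right tends to zero, by the Cauchy-Schwarz inequality. Letting $j\to\infty$ and then $s\to0$, we find
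$$\kappa\int(\chi^2\rho_*)^{5/3}\le\int\chi^2w_*\rho_* .$$
Approximating indicator functions by $\chi$ proves the claim. With \eqref{limit} we conclude that
\begin{equation}\label{TF}
-\Delta w_*\ge4\pi\nu_*-Cw_*^{3/2}\qquad\text{in }\Omega .
\end{equation}

\emph{Step 4: the contradiction.} Let $t>0$. By \eqref{TF} and Kato's inequality (see \cite[Lemma A.1]{Bre}), $\Delta\min\{w_*,t\}\le Ct^{3/2}$ in $\Omega$. So the mean of $\min\{w_*,t\}$ over $\Omega$ is at most $\epsilon_0+Ct^{3/2}$, and
\begin{equation}\label{level}
\big|\{w_*\ge t\}\cap\Omega\big|\le C\big(\epsilon_0/t+t^{1/2}\big).
\end{equation}
Let $s_0\in\,]0,1/2[$. We distinguish two cases.

Suppose first that $\ell_*(y)\le s_0$ for some $y\in\overline B(0,1)$. Then $w_*\ge t:=\epsilon_0(2s_0)^{-4}$ a.e.\ on $B(y,s_0)\cap B(0,1)$, and \eqref{level} gives
$$cs_0^3\le C\big(s_0^4+\epsilon_0^{1/2}s_0^{-2}\big).$$
This is false if we fix $s_0$ small and then take $\epsilon_0$ small.

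With this $s_0$, suppose now that $\ell_*>s_0$ on $\overline B(0,1)$. Then $\ell_*\ge s_0/4$ on $B=B(0,1+3s_0/4)\Subset\Omega$, so $\|\rho_*\|_{L^{5/3}(B)}\le C$. The nonnegative superharmonic function $w_*+2p_{\rho_*1_B}$ is at most $C$ at the origin. It is therefore bounded by $C$ in $L^1(B)$, hence also in $L^2(B')$, where $B'=B(0,1+s_0/2)$. Inequality \eqref{level} with $t=\epsilon_0^{2/3}$ and H\"older's inequality give
$$\int_{B'}\big(w_*+w_*^{3/2}\big)\le C\epsilon_0^{1/12}.$$
But $\nu_j(\overline B(0,1))\ge1$ by \eqref{ell}, so $\nu_*(\overline B(0,1))\ge1$. Testing \eqref{TF} with a cut-off supported in $B'$ and equal to $1$ on $\overline B(0,1)$, we get $4\pi\le C\epsilon_0^{1/12}$. This is also false for small $\epsilon_0$.

The choice of $\epsilon_0$ in both cases depends only on $\kappa$ and $K$, and the proof is complete.
\end{proof}

\subsection{Conclusion}\label{ss:end}
We fix $\delta$ and $\ell_0$ as in Proposition \ref{p:lower}.

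\emph{Step 1: the upper bound on the mass.} We prove that, for all $N\le\infty$ and $\mu\ge0$,
\begin{equation}\label{mass}
\int\rho\le Z+8\delta^{-2}n_\out\le Z+C_*M .
\end{equation}
The second inequality is Lemma \ref{l:outer}. Averaging \eqref{lower} over large spheres shows that, whenever Proposition \ref{p:lower} applies,
\begin{equation}\label{massG}
\int\rho'\le Z+\delta^{-1}\int\rho'_\out .
\end{equation}
If $N=\infty$, then $\lambda_\omega=\mu$ for all $\omega$. We take for $G$ the set of all configurations, and \eqref{mass} follows.

If $N<\infty$, we may assume $N-Z>8\delta^{-2}n_\out$, since $\int\rho\le N$. Let
$$G=\{|\omega|<N\}\cup\big\{\omega(\R^3\setminus\Sigma)\le\delta(N-Z)/2\big\}.$$
By Markov's inequality, $1-\P(G)\le2n_\out/(\delta(N-Z))\le\delta$. If $\omega\in G$ has $N$ points, then
$$\omega(\Sigma)\ge\delta Z+(1-\delta)N+\delta(N-Z)/2,$$
so \eqref{good} holds. By \eqref{massG},
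$$\int\rho-Z=\P(G)\Big(\int\rho'-Z\Big)+\big(1-\P(G)\big)(N-Z)\le3\delta^{-1}n_\out .$$

\emph{Step 2: existence.} By (T1) and \eqref{holder}, densities with bounded mass and nonpositive energy are bounded in $L^{5/3}$. On such sets $U$ is weakly continuous, and $T$ and $\C_N$ are weakly lower semicontinuous. So $F_N$ has a minimizer $\rho_N$ for finite $N$. By \eqref{mass}, the masses of the $\rho_N$ are bounded independently of $N$. A weak limit $\rho$ of $(\rho_N)$ satisfies $F_\infty(\rho)\le\lim_N\min F_N$.

It remains to show that $\lim_N\min F_N\le F_\infty(\sigma)$ for every $\sigma$ of finite energy. Let $\mathbb Q$ be an optimal plan for $\C_\infty(\sigma)$, and let $\sigma_N$ be the part of $\sigma$ which comes from configurations of more than $N$ points. Fix $s\in\,]0,1[$, and take $N$ so large that $\int\sigma_N\le s$. We define a new plan as follows. With probability $1-s$, draw $\omega$ from $\mathbb Q$ and replace it by the empty configuration if $|\omega|>N$. With probability $s$, draw at most one point, with density $(1-s)\sigma_N/s$. This plan has density $(1-s)\sigma$ and cost at most $(1-s)\C_\infty(\sigma)$. By (T0), $\min F_N\le(1-s)F_\infty(\sigma)$, and we let $s\to0$.

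\emph{Step 3: the lower bound on the mass.} Let $\mu=0$, and suppose that some $\omega$ satisfies $|\omega|<\min\{N,Z\}$. Then $\Phi\ge V-p_\omega$ a.e. We use \eqref{test} with $\theta$ supported in $\{R\le|x|\le4R\}$, and with a radial $\sigma$ of unit mass supported in $\{2R\le|x|\le3R\}$, both obtained by dilating fixed profiles. For large $R$, Newton's theorem shows that the left-hand side is at least $c(Z-|\omega|)/R-C/R^2$. The right-hand side is $o(1/R)$, since $\Phi\le V$ and $\rho\in L^1$. This contradiction shows that $|\omega|\ge\min\{N,Z\}$ almost surely, which completes the proof of (i). If $N<Z+1$ it also gives $|\omega|=N$ almost surely, so $\rho_N$ solves the $N$-electron problem.

\emph{Step 4: nonexistence.} Let $N<\infty$. By (i), it suffices to show that the infimum of the $N$-electron problem equals $\min F_N$. By (T2) and the monotonicity of $\C_N$, we can approach $\min F_N$ with compactly supported densities $\sigma$. Complete each configuration of an optimal plan for $\sigma$ to $N$ points. The new points are drawn independently with density $\eta_R(\cdot-3Re)$, where $e$ is a unit vector. The resulting density is $\sigma+(N-\int\sigma)\,\eta_R(\cdot-3Re)$, and it has mass $N$. By (T3), its energy is at most $F_N(\sigma)+O(1/R)$. Letting $R\to\infty$ concludes the proof of Theorem \ref{th:main}.\qed

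\begin{thebibliography}{99}
\small

\bibitem{BL83}{\sc R. Benguria, E.H. Lieb:} {\it Proof of the stability of highly negative ions in the absence of the Pauli principle.} Phys. Rev. Lett. 50 (1983), 1771--1774.

\bibitem{BL85}{\sc R. Benguria, E.H. Lieb:} {\it The most negative ion in the Thomas-Fermi-von Weizs\"acker theory of atoms and molecules.} J. Phys. B 18 (1985), 1045--1059.

\bibitem{BBCD21}{\sc G. Bouchitt\'e, G. Buttazzo, T. Champion, L. De Pascale:} {\it Relaxed multi-marginal costs and quantization effects.} Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 38 (2021), 61--90.

\bibitem{BBCD}{\sc G. Bouchitt\'e, G. Buttazzo, T. Champion, L. De Pascale:} {\it Dissociation limits in Density Functional Theory.} arXiv:2507.00063.

\bibitem{Bre}{\sc H. Brezis:} {\it Semilinear equations in $\R^N$ without condition at infinity.} Appl. Math. Optim. 12 (1984), 271--282.

\bibitem{BDG}{\sc G. Buttazzo, L. De Pascale, P. Gori-Giorgi:} {\it Optimal-transport formulation of electronic density-functional theory.} Phys. Rev. A 85 (2012), 062502.

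\bibitem{CW}{\sc L. Chen, Y. Wu:} {\it A complete resolution of the ionization conjecture in molecular Thomas-Fermi-Dirac-von Weizs\"acker theory.} arXiv:2610.09997.

\bibitem{CFK}{\sc C. Cotar, G. Friesecke, C. Kl\"uppelberg:} {\it Density functional theory and optimal transportation with Coulomb cost.} Comm. Pure Appl. Math. 66 (2013), 548--599.

\bibitem{DLN}{\sc S. Di Marino, M. Lewin, L. Nenna:} {\it Grand-canonical optimal transport.} Arch. Ration. Mech. Anal. 249 (2025); arXiv:2201.06859.

\bibitem{FS}{\sc C. Fefferman, L.A. Seco:} {\it Asymptotic neutrality of large ions.} Comm. Math. Phys. 128 (1990), 109--130.

\bibitem{FNV1}{\sc R.L. Frank, P.T. Nam, H. Van Den Bosch:} {\it The ionization conjecture in Thomas-Fermi-Dirac-von Weizs\"acker theory.} Comm. Pure Appl. Math. 71 (2018), 577--614.

\bibitem{FNV2}{\sc R.L. Frank, P.T. Nam, H. Van Den Bosch:} {\it The maximal excess charge in M\"uller density-matrix-functional theory.} Ann. Henri Poincar\'e 19 (2018), 2839--2867.

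\bibitem{Hor}{\sc L. H\"ormander:} {\it The Analysis of Linear Partial Differential Operators I.} Springer, 1990.

\bibitem{Lan}{\sc N.S. Landkof:} {\it Foundations of Modern Potential Theory.} Springer, 1972.

\bibitem{LLS}{\sc M. Lewin, E.H. Lieb, R. Seiringer:} {\it Statistical mechanics of the uniform electron gas.} J. \'Ec. polytech. Math. 5 (2018), 79--116.

\bibitem{Lieb}{\sc E.H. Lieb:} {\it Bound on the maximum negative ionization of atoms and molecules.} Phys. Rev. A 29 (1984), 3018--3028.

\bibitem{LSST}{\sc E.H. Lieb, I.M. Sigal, B. Simon, W. Thirring:} {\it Approximate neutrality of large-$Z$ ions.} Comm. Math. Phys. 116 (1988), 635--644.

\bibitem{LS}{\sc E.H. Lieb, B. Simon:} {\it The Thomas-Fermi theory of atoms, molecules and solids.} Adv. Math. 23 (1977), 22--116.

\bibitem{LT}{\sc E.H. Lieb, W. Thirring:} {\it Bound for the kinetic energy of fermions which proves the stability of matter.} Phys. Rev. Lett. 35 (1975), 687--689.

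\bibitem{MG}{\sc F. Malet, P. Gori-Giorgi:} {\it Strong correlation in Kohn-Sham density functional theory.} Phys. Rev. Lett. 109 (2012), 246402.

\bibitem{MUMG}{\sc A. Mirtschink, C.J. Umrigar, J.D. Morgan III, P. Gori-Giorgi:} {\it Energy density functionals from the strong-coupling limit applied to the anions of the He isoelectronic series.} J. Chem. Phys. 140 (2014), 18A532.

\bibitem{OAI}{\sc OpenAI:} {\it Uniform excess charge for Coulomb molecules and the outer radius of neutral atoms.} Preprint, September 2026, github.com/openai/math.

\bibitem{SGS}{\sc M. Seidl, P. Gori-Giorgi, A. Savin:} {\it Strictly correlated electrons in density-functional theory: a general formulation with applications to spherical densities.} Phys. Rev. A 75 (2007), 042511.

\bibitem{Sol91}{\sc J.P. Solovej:} {\it Proof of the ionization conjecture in a reduced Hartree-Fock model.} Invent. Math. 104 (1991), 291--311.

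\bibitem{Sol03}{\sc J.P. Solovej:} {\it The ionization conjecture in Hartree-Fock theory.} Ann. of Math. 158 (2003), 509--576.

\bibitem{Wu}{\sc S. Wu:} {\it Uniform ionization bounds in molecular Thomas-Fermi-Dirac-von Weizs\"acker theory.} arXiv:2611.30418.

\end{thebibliography}

\end{document}
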